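# The Jackknife+ under Absolute Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The jackknife+ turns any symmetric regression algorithm into a prediction set with coverage at least $1-2\alpha$, without splitting the sample, provided the data are exchangeable. We ask whether such a guarantee is available for stationary $\beta$-mixing time series. The natural adaptation deletes a window of $\tau$ observations after each held-out point. We show that this is not enough. Its worst-case limiting coverage is exactly $(1-2\alpha)/(2-2\alpha)$, or 44% at a nominal 90%, even for stable algorithms and for series that mix at an arbitrarily fast geometric rate. The same example shows that mixing does not imply approximate cyclic exchangeability. We then show that deleting a second window, at a random location, solves the problem. The resulting set has coverage at least $1-2\alpha-2\beta(\tau)$ for every algorithm, and each fit omits only $2\tau+1$ observations.

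## 1 Introduction

Leave-one-out methods assess a forecast by refitting the model without each observation in turn and recording the error on that observation. They are attractive when data are scarce, because every observation serves for both training and calibration. For exchangeable data, Barber et al. (2021) gave two guarantees. The ordinary jackknife has roughly its nominal coverage $1-\alpha$ if the fitting algorithm is stable. A modification, the jackknife+, has coverage at least $1-2\alpha$ with no stability condition, and so can be used with a black-box algorithm.

Serial dependence breaks both arguments. A held-out observation has its successors in the training set, whereas the point we want to forecast does not. Suppose, for instance, that we forecast hourly electricity demand by nearest neighbors. The best match for a held-out hour will often be the following hour, and the leave-one-out errors will then be too small. The usual remedy is to delete a window of observations along with the held-out one. Jiang et al. (2026) recently proved coverage bounds for this leave-a-window-out jackknife under stability assumptions.

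This leaves open the counterpart of the second guarantee. Is there a jackknife+ for time series that requires only stationarity and mixing? In this paper we answer this question for absolutely regular, or $\beta$-mixing, series.

We begin with methods that delete one window, and find that they can fail badly. We construct a single stationary series, with $\beta(r)\le\varepsilon^r$ for a prescribed $\varepsilon>0$, on which the one-window jackknife and jackknife+ have limiting coverage at most $(1-2\alpha)/(2-2\alpha)$. This holds for every window length $\tau=o(n)$, and the algorithms involved are symmetric and stable. We prove a matching guarantee, so the constant is exact. It is below one half at every nominal level.

We then show that one more window is enough. Our procedure discards a block of $\tau$ observations at a random location and runs a windowed jackknife+ on what remains. Its coverage is at least $1-2\alpha-2\beta(\tau)$, with no assumption of stability or symmetry. We also give a deterministic version, a $K$-fold version, and a more conservative version with coverage at least $1-\alpha-2\beta(\tau)$.

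### 1.1 Related work

The closest paper is Jiang et al. (2026). They introduce the leave-a-window-out jackknife, the stability notion used below, and a coefficient that measures the distance from a series to a longer cyclically exchangeable one. Their first coverage bound uses this coefficient for the observed series, and they control it for mixing series that are approximately Markovian. Their second bound embeds a modified series and reaches general mixing processes. Both require stability. Our positive result removes stability altogether. Our negative results show that mixing alone does not control the first coefficient, and that stability under the removal of one block from the observed series does not imply coverage.

Split conformal prediction is known to be approximately valid under $\beta$-mixing (Oliveira et al., 2024; Barber and Pananjady, 2025). Among methods that avoid splitting, the guarantees of Chernozhukov et al. (2018) and Xu and Xie (2020) for mixing data assume accurate estimation. The nonexchangeable jackknife+ of Barber et al. (2023) allows arbitrary algorithms, but its error term involves swapping single observations and need not be small under mixing. Window deletion itself goes back at least to Burman et al. (1994); see Nakul et al. (2026) for a recent use in functional estimation.

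The proof of our positive result is short and combines two known ideas. The first is to compare a series with its rotations after deleting a block. This underlies the switch coefficients of Barber and Pananjady (2025), which Jiang et al. (2026) also use together with random masking. We make the deletion part of the procedure. The second is the tournament argument of Barber et al. (2021), which rests on an inequality of Landau (1953). Our derandomization uses the averaging property of p\*-values (Wang, 2024), whose connection to the jackknife+ is developed in arXiv:2612.13491.

The main technical contribution is the counterexample. It uses additive secret sharing (cf. Shamir, 1979) and the near-uniformity of inner products of independent vectors (cf. Chor and Goldreich, 1988). Coding constructions have been used before to produce mixing processes with unexpected behavior, for example by Burton et al. (1996).

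## 2 A Mixing Model for Black-Box Prediction

Let $Z_t=(X_t,Y_t)$ take values in a standard Borel space, and write $m=n+1$ and $Z_{a:b}=(Z_a,\dots,Z_b)$. We observe $Z_{1:n}$ and $X_m$, and we want a set that contains $Y_m$. An algorithm $\mathcal A$ maps a finite sequence of observations to a predictor. It is *symmetric* if it ignores the order of its inputs. Errors are measured by a real score $s(y,\hat y)$, such as $|y-\hat y|$. All maps are measurable, and $\alpha\in(0,1/2)$ throughout.

**Assumption 1.** The series $(Z_t)_{t\in\mathbb Z}$ is strictly stationary.

For $r\ge0$, let $\beta(r)$ be the total variation distance between the joint law of $(Z_t)_{t\le0}$ and $(Z_t)_{t>r}$ and the product of their marginal laws. Thus $r$ counts the deleted observations, and $\beta(1)=0$ means that the series is 1-dependent. The series is $\beta$-mixing if $\beta(r)\to0$.

**Example (Lagged covariates).** A forecaster who uses the previous $L$ observations can include them in $X_t$. For $r\ge L$, the coefficient $\beta(r)$ of the enlarged series is at most the coefficient $\beta(r-L)$ of the original one. Our results therefore cover predictors with memory.

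The next two notions follow Jiang et al. (2026). Neither is needed for our positive result.

**Definition 1.** Let $J$ be uniform on $\{2-\ell,\dots,n+1-\ell\}$ and independent of the data. Let $\hat f=\mathcal A(Z_{1:n})$, and let $\tilde f$ be the fit after removing the observations with indices in $\{J,\dots,J+\ell-1\}$. The algorithm is *$(\nu,\lambda)$-stable at block length $\ell$* if
$$\mathbb P\Big[\big|s(Y_m,\hat f(X_m))-s(Y_m,\tilde f(X_m))\big|>\lambda\Big]\le\nu .$$

**Definition 2.** The *cyclic embedding coefficient* $\rho_{n,\tau}$ is the infimum of $d_{TV}(Z_{1:m},\tilde Z_{1:m})$ over all random vectors $(\tilde Z_1,\dots,\tilde Z_{m+\tau})$ whose law is invariant under cyclic shifts.

## 3 Leaving Out One Window

We first define the leave-a-window-out jackknife and its natural jackknife+ analogue.

**Definition 3.** Fix $0\le\tau<n$. For $j\le n$, let $\hat f_j=\mathcal A(Z_{1:j-1},Z_{j+\tau+1:n})$ and $R_j=s(Y_j,\hat f_j(X_j))$. Let $\hat q$ be the $\lceil(1-\alpha)n\rceil$-th smallest of the $R_j$. The *one-window jackknife* with inflation $\lambda\ge0$ and the *one-window jackknife+* are
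$$
C^{\lambda}_1=\big\{y: s(y,\hat f(X_m))\le\hat q+\lambda\big\},\qquad
C_1^+=\Big\{y:1+\sum_{j=1}^n\mathbf 1\{R_j\ge s(y,\hat f_j(X_m))\}>\alpha m\Big\}.
$$

For $\tau=0$, the set $C_1^+$ is the leave-one-out cross-conformal set of Vovk (2015), which is the set form of the jackknife+. Mixing gives these methods the following weak guarantee.

**Theorem 1.** *Under Assumption 1, for every symmetric algorithm,*
$$\mathbb P[Y_m\in C_1^+]\ge\frac{1-2\alpha-\tau/n-2\beta(\tau)}{2-2\alpha}.$$
*If the algorithm is also $(\nu,\lambda)$-stable at block length $\tau+1$, then*
$$\mathbb P[Y_m\in C_1^\lambda]\ge\frac{1-2\alpha-\tau/n-2\beta(\tau)-2\nu}{2-2\alpha}.$$

The proof shows that the test score exceeds a typical calibration score with probability at most about one half, and then applies Markov's inequality. One might expect so crude an argument to be far from sharp. In fact, its limit cannot be improved.

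**Theorem 2.** *For every $\varepsilon\in(0,1)$ there is a stationary series, with real responses and with $\beta(r)\le\varepsilon^r$ for all $r\ge1$, that has the following property. Take the absolute residual score, any $\alpha\in(0,1/2)$, any $\lambda\ge0$, and any integers $1\le\tau_n<g_n=o(n)$. Then there are symmetric algorithms $\mathcal A_n$ and numbers $\nu_n\to0$ such that $\mathcal A_n$ is $(\nu_n,0)$-stable at every block length $1\le\ell\le g_n$ and, with window length $\tau_n$,*
$$\limsup_{n\to\infty}\ \mathbb P\big[Y_m\in C_1^+\cup C_1^\lambda\big]\le\frac{1-2\alpha}{2-2\alpha}.$$

Together, the two theorems identify the worst case.

**Corollary 3.** *Take the absolute residual score, and let $\tau_n\to\infty$ with $\tau_n=o(n)$. The minimum of $\liminf_n\mathbb P[Y_m\in C_1^+]$, over stationary $\beta$-mixing series and sequences of symmetric algorithms, equals $(1-2\alpha)/(2-2\alpha)$. The same holds for $C_1^\lambda$, over symmetric algorithms that are $(o(1),\lambda)$-stable at block length $\tau_n+1$.*

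In the series of Theorem 2, each long stretch carries a hidden label. The label can be read after one short block is removed, so an algorithm that reports it is stable. Removing the block leaves two nearly independent pieces, and the algorithm cannot tell which of them came first. Nevertheless, it can report the hidden label at the end of the later piece and a different label at the end of the earlier piece. The test scores then agree across the fits, while the calibration scores tend to fall on one side of them. Any guarantee of nominal coverage for general mixing series must therefore assume more than Definition 1 for the observed series, for example stability after a first block has already been removed.

The same series is as far as possible from being cyclically exchangeable.

**Theorem 4.** *For the series of Theorem 2 and all integers $1\le\tau_n=o(n)$, we have $\rho_{n,\tau_n}\to1$.*

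Thus a rapidly mixing sample cannot in general be closed into a shift-invariant cycle by appending $o(n)$ observations, even approximately.

## 4 A Two-Window Jackknife+

The tournament proof for the jackknife+ needs a single array of pairwise comparisons in which the test point occupies a typical row. Deleting one window makes each comparison fair, but it does not supply such an array. To obtain one, we cut the sample at a random place, discard $\tau$ observations there, and exchange the two pieces. The test point then sits at a uniformly random position, followed by a gap.

Assume $0\le2\tau<n$, and regard the positions $[m]=\{1,\dots,m\}$ as a cycle. Let $G_i=\{i+1,\dots,i+\tau\}$ modulo $m$. Let $N_i$ be the set of $n-2\tau$ positions at cyclic distance greater than $\tau$ from $i$. For $i\in[m]$, define the rearranged sample at the positions $t\in[m]\setminus G_i$ by
$$
Z^i_t=\begin{cases}Z_{t+m-i}&\text{if }t\le i,\\ Z_{t-i-\tau}&\text{if }t>i+\tau.\end{cases}
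$$
In particular, $Z^i_i=Z_m$. Finally, fix held-out sets $H_i\subset[m]$ with $H_i\supseteq\{i\}\cup G_i$. The default choice is $H_i=\{i\}\cup G_i$.

**Definition 4.** For $j\in N_i$, let $\hat f_{ij}=\mathcal A\big((Z^i_t)_{t\notin H_i\cup H_j}\big)$, with inputs in increasing order of $t$, and let $R^i_j=s(Y^i_j,\hat f_{ij}(X^i_j))$. Put
$$
P_i(y)=\frac1m\Big(\tau+1+\sum_{j\in N_i}\mathbf 1\big\{R^i_j\ge s(y,\hat f_{ij}(X_m))\big\}\Big).
$$
Draw $i^*$ uniformly from $[m]$, independently of the data. The *two-window jackknife+* is $C_2^+=\{y:P_{i^*}(y)>\alpha\}$. Its *averaged* and *minmax* versions are
$$
\bar C_2=\Big\{y:\frac1m\sum_{i=1}^mP_i(y)>\alpha\Big\},
$$
$$
C_2^{\rm mm}=\Big\{y:2\tau+1+\sum_{j\in N_{i^*}}\mathbf 1\big\{R^{i^*}_j\ge\min_{k\in N_{i^*}}s(y,\hat f_{i^*k}(X_m))\big\}>\alpha m\Big\}.
$$

With the default held-out sets, $C_2^+$ requires $n-2\tau$ fits, each on $n-2\tau-1$ observations. For the absolute residual, it consists of the points that lie in at least $b=\lfloor\alpha m\rfloor-\tau$ of the intervals $\hat f_{i^*j}(X_m)\pm R^{i^*}_j$. When $b\ge1$, it is therefore contained in the interval from the $b$-th smallest left endpoint to the $b$-th largest right endpoint, as for the usual jackknife+.

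The cost of the rearrangement is measured by
$$
\Psi_i=d_{TV}\big((Z^i_t)_{t\notin G_i},\,(Z_t)_{t\notin G_i}\big),\qquad\bar\Psi=\frac1m\sum_{i=1}^m\Psi_i .
$$
These are the switch coefficients of Barber and Pananjady (2025). The next result does not require stationarity.

**Theorem 5.** *For every joint law of $Z_{1:m}$, every algorithm and every score,*
$$
\mathbb P[Y_m\in C_2^+]\ge1-2\alpha-\bar\Psi,\qquad
\mathbb P[Y_m\in\bar C_2]\ge1-2\alpha-2\bar\Psi,\qquad
\mathbb P[Y_m\in C_2^{\rm mm}]\ge1-\alpha-\bar\Psi .
$$

**Corollary 6.** *Under Assumption 1, Theorem 5 holds with $2\beta(\tau)$ in place of $\bar\Psi$. In particular,*
$$\mathbb P[Y_m\in C_2^+]\ge1-2\alpha-2\beta(\tau).$$

For a $\tau$-dependent series, the guarantee is $1-2\alpha$ with no error term. If $\beta(r)\le c\,e^{-r/t_0}$, then the choice $\tau=\lceil t_0\log n\rceil$ loses at most $2c/n$ in coverage and omits $O(\log n)$ observations from each fit. For exchangeable data, a symmetric algorithm and $\tau=0$, we recover the guarantee of Barber et al. (2021), who also show that the factor of two cannot be removed in that case.

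**Remark 1.** Other held-out sets give a $K$-fold method. Split the cycle $[m]$ into $K$ arcs, and let $H_i$ be the arc containing $i$ together with the next $\tau$ positions. Then $C_2^+$ needs at most $K$ fits, and Theorem 5 applies unchanged.

## 5 Discussion

Under absolute regularity, the validity of the jackknife+ depends on how many windows are deleted. With one window, worst-case coverage is $(1-2\alpha)/(2-2\alpha)$, and neither a longer window of length $o(n)$ nor a faster geometric mixing rate improves it. With a second, randomly placed window, the exchangeable guarantee returns up to the mixing coefficient.

Our counterexample is adversarial, and it does not suggest that one-window methods perform poorly on familiar models. It shows that their validity must rest on further structure. We leave two questions open. Our series has $\beta(1)$ arbitrarily small, and we do not know whether it can be made exactly 1-dependent. We have also treated $\tau$ as fixed in advance, and it would be useful to choose it from the data while keeping a finite-sample guarantee.

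# Supplemental Material

## A Proof of Theorems

### A.1 Proof of Theorem 1

For nonempty strings of observations $U$ and $V$, train $\mathcal A$ on all their entries except the last entry of each. Let $F(U,V)$ be the score of this fit at the last entry of $U$. For $1\le j\le n-\tau$, put $U_j=Z_{1:j}$ and $V_j=Z_{j+\tau+1:m}$. By symmetry of $\mathcal A$,
$$R_j=F(U_j,V_j),\qquad R_j':=s(Y_m,\hat f_j(X_m))=F(V_j,U_j).$$

The map $j\mapsto j^\circ=m-\tau-j$ is an involution of $[n-\tau]$. By stationarity, the laws of $(U_{j^\circ},V_{j^\circ})$ and $(V_j,U_j)$ are each within $\beta(\tau)$ of the same product law. Hence
$$\mathbb P[R'_j>R_j]+\mathbb P[R'_{j^\circ}>R_{j^\circ}]\le\mathbb P[R_j'>R_j]+\mathbb P[R_j>R'_j]+2\beta(\tau)\le1+2\beta(\tau).$$
The count $W=\#\{j\le n-\tau:R_j'>R_j\}$ therefore satisfies
$$\frac{\mathbb E W+\tau}{n}\le\frac12+\frac{\tau}{2n}+\beta(\tau).$$
If $Y_m\notin C_1^+$, then $W+\tau\ge(1-\alpha)n$. Markov's inequality gives the first claim.

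For the second claim, let $W'$ count the $j\le n-\tau$ with $|R_j'-s(Y_m,\hat f(X_m))|>\lambda$. Stability gives $\mathbb EW'\le\nu n$. If $Y_m\notin C_1^\lambda$, then $R_j<s(Y_m,\hat f(X_m))-\lambda$ for at least $(1-\alpha)n$ indices $j$, so $W+W'+\tau\ge(1-\alpha)n$. Markov's inequality again completes the proof. ∎

### A.2 Proof of Theorem 2

Call a distribution $\Gamma$ on pairs of nonnegative integers *admissible* if it is symmetric, has finite support, and has rational probabilities. Write $\pi$ for its marginal and $\Gamma(\cdot\mid v)$ for its conditional laws. We refer to points in the support of $\pi$ as *labels*.

We build the series in two steps. The first lemma handles deletions of a single symbol, and the second handles deletions of length $o(n)$.

**Lemma 7.** *Let $\Gamma$ be admissible, $k\ge4$ and $\theta\in(0,1)$. There are a stationary sequence $(\Xi_i)$ in a finite abelian group, with $\beta(r)\le\theta^r$ for all $r\ge1$, and a function $\Phi$ of ordered pairs of strings, such that for all $i\in\{2,\dots,k-1\}$ with $2i\ne k+1$,*
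$$\Phi(\Xi_{i+1:k},\Xi_{1:i-1})=S,\qquad\Phi(\Xi_{1:i-1},\Xi_{i+1:k})=T_i .$$
*Here $S\sim\pi$ does not depend on $i$, and given $S$ the $T_i$ are independent with law $\Gamma(\cdot\mid S)$.*

**Lemma 8.** *For every $\varepsilon\in(0,1)$ there is a stationary sequence $(X_t)$ with $\beta(r)\le\varepsilon^r$ for all $r\ge1$ and with the following properties. The first two coordinates of $X_t$ are $(\xi_{t-1},\xi_t)$, where the tags $\xi_t$ are independent and uniform on $[0,1]$. For every admissible $\Gamma$ and all integers $1\le g_n=o(n)$, there are label-valued functions $D_n$, random sets $\mathcal R_n\subset[n]$, and random labels $S_n$ and $(T_{n,j})_{j\in\mathcal R_n}$ such that:*

*(a) For each $\delta\in(0,1/2)$, $\mathbb P[j\in\mathcal R_n]\to1$ uniformly over $\delta n\le j\le(1-\delta)n$.*

*(b) For $j\in\mathcal R_n$ and $1\le\ell\le g_n$, the strings $U=X_{1:j-1}$ and $V=X_{j+\ell:n}$ are nonempty, and almost surely*
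$$D_n(V,U)=S_n,\qquad D_n(U,V)=T_{n,j},\qquad\Gamma(S_n,T_{n,j})>0 .$$

*(c) $S_n$ is a function of $X_{1:n}$ and converges in law to $\pi$. For each label $v$,*
$$n^{-1}\#\{j\in\mathcal R_n:T_{n,j}=v\}-\Gamma(v\mid S_n)\to0\quad\text{in probability.}$$

Take $X_t$ from Lemma 8, set $Y_t=0$, and fix an admissible $\Gamma$ for now.

*The algorithm.* Say that $x'$ *continues* $x$ if the first tag of $x'$ equals the second tag of $x$. The algorithm uses this relation to assemble its unordered inputs into maximal strings. Almost surely, these are the maximal runs of consecutive observations. Its prediction at a query $x$ is $(1+\lambda)$ times the following integer:

- If there is a single string, of length $n$, use the value of $S_n$ computed from it.
- If there are two strings $A$ and $B$, and $x$ continues the last entry of $A$ but not that of $B$, use $D_n(A,B)$.
- In all other cases, including inputs that do not assemble uniquely, use $0$.

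This algorithm is symmetric.

*Stability.* Suppose that a block of length $\ell\le g_n$ starting at $j\in\mathcal R_n$ is removed. The query $X_m$ continues the later string, so by (b) the test score remains $(1+\lambda)S_n$. By (a), the starting point $J$ in Definition 1 lies in $\mathcal R_n$ with probability tending to one, uniformly in $\ell\le g_n$. This proves the stability claim.

*Coverage.* For $j\in\mathcal R_n$, the query $X_j$ continues the earlier string. Since $\tau_n+1\le g_n$, part (b) gives
$$R_j=(1+\lambda)T_{n,j},\qquad s(Y_m,\hat f_j(X_m))=s(Y_m,\hat f(X_m))=(1+\lambda)S_n .$$
If $T_{n,j}<S_n$, then $R_j+\lambda$ is strictly below the test score. By (a), $|\mathcal R_n|/n\to1$ in probability. With (c), this yields
$$\liminf_n\mathbb P\big[Y_m\notin C_1^+\cup C_1^\lambda\big]\ge\pi\big\{v:\Gamma([v,\infty)\mid v)<\alpha\big\}.\tag{S1}$$

*Choice of $\Gamma$.* Take an integer $h\ge3$ and a rational $\alpha'\in(0,\alpha)$, and let $c=1/\{h(2-2\alpha')\}$. Arrange $1,\dots,h$ in order on a cycle. Set $\Gamma(v,v')=c\alpha'$ for each ordered pair of neighbors on this cycle, and set $\Gamma(v,0)=\Gamma(0,v)=c(1-2\alpha')$ for $v\in[h]$. This distribution is admissible, and $\pi(v)=c$ for $v\in[h]$.

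Every $v\ge2$ has at most one larger neighbor, so $\Gamma([v,\infty)\mid v)\le\alpha'$. The right side of (S1) is thus at least $(1-1/h)/(2-2\alpha')$. The series does not depend on $\Gamma$, so we may let $h\to\infty$ and $\alpha'\uparrow\alpha$ slowly with $n$. A diagonal argument keeps $\nu_n\to0$ and gives limiting miscoverage at least $1/(2-2\alpha)$. ∎

### A.3 Proof of Theorem 4

Write $\tau=\tau_n$ and $M=m+\tau$. Apply Lemma 8 at sample size $m$, with maximal deletion length $\tau$ and with $\Gamma$ uniform on $\{(0,1),(1,0)\}$. We identify $Z_t$ with $X_t$.

Fix an integer $r\ge3$, and let $\mathcal D\subset[M-1]$ consist of the residues of $\pm i\lfloor M/r\rfloor$ modulo $M$, for $1\le i<r$. Let $E$ be the set of strings $w$ of length $m$ for which there is a $\sigma(w)\in\{0,1\}$ with
$$D_m(w_{d+1:m},w_{1:d-\tau})=\sigma(w),\qquad D_m(w_{1:d-\tau},w_{d+1:m})=1-\sigma(w)\qquad\text{for all }d\in\mathcal D.$$
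The set $\mathcal D$ has fewer than $2r$ elements, all between $\lfloor M/r\rfloor$ and $M-\lfloor M/r\rfloor$. Parts (a) and (b) of Lemma 8, with $j=d-\tau+1$ and $\ell=\tau$, give $\mathbb P[Z_{1:m}\in E]\to1$.

Now take any cyclic string $z$ of length $M$. Consider the $r$ windows $w^a=z_{a+1:a+m}$, for $a\in\{i\lfloor M/r\rfloor:0\le i<r\}$, with indices read modulo $M$. For two such offsets $a\ne b$, let $A_{ab}$ be the arc running forward from $a+1$ to $b-\tau$. Deleting the positions $b-\tau+1,\dots,b$ from $w^a$ leaves $A_{ab}$ followed by $A_{ba}$. Hence, if both $w^a$ and $w^b$ lie in $E$,
$$\sigma(w^a)=D_m(A_{ba},A_{ab})=1-\sigma(w^b).$$
Three bits cannot be pairwise different, so at most two of the $r$ windows lie in $E$.

Every cyclically invariant $\tilde Z$ therefore satisfies $\mathbb P[\tilde Z_{1:m}\in E]\le2/r$. It follows that $\liminf_n\rho_{n,\tau_n}\ge1-2/r$, and $r$ was arbitrary. ∎

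### A.4 Proof of Theorem 5 and Corollary 6

For a deterministic array $z=(z_1,\dots,z_m)$ and $j\in N_i$, define
$$R_{ij}(z)=s\Big(y_i,\ \mathcal A\big((z_t)_{t\notin H_i\cup H_j}\big)(x_i)\Big),\qquad L_i(z)=\min_{j\in N_i}R_{ij}(z),$$
$$Q_i(z)=\frac{\tau+1+\#\{j\in N_i:R_{ji}\ge R_{ij}\}}{m},\qquad Q_i^{\rm mm}(z)=\frac{2\tau+1+\#\{j\in N_i:R_{ji}\ge L_i\}}{m}.$$

**Lemma 9.** *For every $z$,*
$$\#\{i:Q_i\le\alpha\}\le2\alpha m,\qquad\sum_{i=1}^m(2\alpha-Q_i)_+\le2\alpha^2m,\qquad\#\{i:Q_i^{\rm mm}\le\alpha\}\le\alpha m .$$

The set $G_i$ is contained in $H_i$ and is disjoint from $\{i\}\cup N_i$. Thus $Q_i$ and $Q_i^{\rm mm}$ depend only on $(z_t)_{t\notin G_i}$, and $P_i(Y_m)=Q_i(Z^i)$. By the definition of $\Psi_i$ and Lemma 9,
$$\mathbb P[Y_m\notin C_2^+]=\frac1m\sum_i\mathbb P[Q_i(Z^i)\le\alpha]\le\frac1m\sum_i\mathbb P[Q_i(Z_{1:m})\le\alpha]+\bar\Psi\le2\alpha+\bar\Psi .$$
The same argument with $Q_i^{\rm mm}$ proves the minmax bound.

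For the averaged set, the function $x\mapsto(2\alpha-x)_+$ is convex, takes values in $[0,2\alpha]$ for $x\ge0$, and is at least $\alpha$ for $x\le\alpha$. Hence
$$\alpha\,\mathbb P[Y_m\notin\bar C_2]\le\frac1m\sum_i\mathbb E\big(2\alpha-Q_i(Z^i)\big)_+\le2\alpha^2+2\alpha\bar\Psi .$$
This proves Theorem 5.

Corollary 6 follows from the bound $\Psi_i\le2\beta(\tau)$ for stationary series (Barber and Pananjady, 2025, Proposition 1). We recall the argument. For $i<m-\tau$, each vector in the definition of $\Psi_i$ consists of two runs, of lengths $i$ and $m-\tau-i$, separated in time by $\tau$ observations. Both laws are therefore within $\beta(\tau)$ of the same product law. For $i\ge m-\tau$, both vectors are runs of $m-\tau$ consecutive observations, so $\Psi_i=0$. ∎

## B Proof of Lemmas

### Proof of Lemma 7

*Step 1: A family of kernels.* Since $\Gamma$ is rational, there are an integer $q\ge2$ and maps $\gamma_+,\gamma_-$ on $\mathbb Z_q$ such that $(\gamma_+(u),\gamma_-(u))\sim\Gamma$ for uniform $u$. For an integer $d$ to be chosen, let $\Omega=\mathbb Z_q\times\mathbb Z_q^d$, with elements $x=(x_0,\bar x)$. Define
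$$c(x,y)=x_0+y_0+\langle\bar x,\bar y\rangle,\qquad K_u(x,y)=q^{-d}\,\mathbf 1\{c(x,y)=u\}.$$
Each $K_u$ is a symmetric stochastic matrix, so it preserves the uniform law on $\Omega$. Moreover,
$$\frac1q\sum_{u\in\mathbb Z_q}K_u(x,y)=\frac1{|\Omega|}.\tag{S2}$$

Starting from $x$, take a step to $y$ with $K_u$ and then a step to $z$ with $K_v$. Then $\bar y$ and $\bar z$ are independent and uniform, and
$$z_0=v-u+x_0+\langle\bar y,\bar x-\bar z\rangle .$$
Given $\bar z$, this is uniform whenever some coordinate of $\bar x-\bar z$ equals $1$. Every row of $K_uK_v$ is therefore within $\eta=(1-1/q)^d$ of uniform in total variation, so $K_uK_v$ contracts total variation by a factor of at most $2\eta$. Consequently, for $b\ge1$,
$$\text{every row of a product of at least $2b$ of these kernels is within $(2\eta)^b$ of uniform.}\tag{S3}$$

*Step 2: Chains of intervals.* Let $\mathcal I$ be the set of integer intervals whose length lies in $\{1,\dots,k-2\}$ and differs from $(k-1)/2$. For $I=[a,e]\in\mathcal I$, put
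$$I^+=[e+2,\ a+k-1].$$
Thus $I$, one gap point and $I^+$ together fill the *frame* $[a,a+k-1]$, and $|I|+|I^+|=k-1$.

The map $I\mapsto I^+$ commutes with translations and satisfies $I^{++}=I+(k+1)$, so it is a bijection of $\mathcal I$. Each orbit is a two-sided sequence of intervals that covers $\mathbb Z$ apart from single gap points. There are two gap points in each period of length $k+1$, and there are at most $k^2$ orbits.

Write $\gamma_I=\gamma_+$ if $|I|>(k-1)/2$, and $\gamma_I=\gamma_-$ otherwise. Then $\gamma_I$ and $\gamma_{I^+}$ are the two maps in some order. Since $\Gamma$ is symmetric, $(\gamma_{I^+}(u),\gamma_I(u))\sim\Gamma$ for uniform $u$.

*Step 3: The sequence.* We generate four layers of variables.

1. *Labels.* Draw $(S_a)_{a\in\mathbb Z}$ independently from $\pi$, one for each frame.
2. *Messages.* Given the labels, draw $(u_I)_{I\in\mathcal I}$ independently, with $u_I$ uniform on $\{u:\gamma_{I^+}(u)=S_{\min I}\}$. Each $u_I$ is marginally uniform on $\mathbb Z_q$. The collections of messages belonging to different frames are independent.
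3. *Keys.* Given the labels and messages, draw keys $x_I\in\Omega$ independently across orbits. Along each orbit, they form a Markov chain with uniform marginals and with transition kernel $K_{u_I}$ from $x_I$ to $x_{I^+}$. This two-sided chain exists because every kernel preserves the uniform law.
4. *Shares.* Given all of the above, and independently for each $I$, draw $(x_{I,t})_{t\in I}$ uniformly from the vectors in $\Omega^I$ that sum to $x_I$.

Let $\Xi_t$ list the shares $x_{I,t}$ for $I\ni t$, indexed by the relative position $I-t$. The construction commutes with translations, so $\Xi$ is stationary.

Given two strings, $\Phi$ first recovers the key of the interval spanned by each string, by summing the appropriate shares. If these keys are $x$ and $y$, it returns $\gamma_+(c(x,y))$ when the first string is the longer one, and $\gamma_-(c(x,y))$ otherwise. For $I=[1,i-1]$ we have $I^+=[i+1,k]$ and $c(x_I,x_{I^+})=u_I$. Since $c$ is symmetric,
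$$\Phi(\Xi_{i+1:k},\Xi_{1:i-1})=\gamma_{I^+}(u_I)=S_1,\qquad\Phi(\Xi_{1:i-1},\Xi_{i+1:k})=\gamma_I(u_I).$$
Given $S_1$, the latter values are independent across $i$, with law $\Gamma(\cdot\mid S_1)$.

*Step 4: Mixing.* Delete the times $1,\dots,r$. Let $x^{\rm p}$ collect the keys of the intervals contained in $(-\infty,0]$, and let $x^{\rm f}$ collect those of the intervals contained in $[r+1,\infty)$. If an interval meets the deleted set, then its remaining shares are independent and uniform, whatever its key is. The past and future of $\Xi$ are therefore obtained from $x^{\rm p}$ and $x^{\rm f}$ by separate, independent randomizations. It suffices to bound the distance between the law of $(x^{\rm p},x^{\rm f})$ and the product of its marginals.

Call a message *past* or *future* if its frame is contained in the corresponding half-line. Given all messages, the law of $x^{\rm p}$ depends only on the past messages, and the law of $x^{\rm f}$ depends only on the future messages. These two families of messages are independent. In each orbit, the last past key is joined to the first future key by a product of kernels, which we call the *crossing kernel*. If every crossing kernel is replaced by the uniform kernel, the law of $(x^{\rm p},x^{\rm f})$ becomes exactly the product of its marginals.

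Suppose first that $r\ge b(k+1)$ with $b\ge1$. The deleted set contains at least $2b$ gap points of each orbit, so each crossing kernel has at least $2b$ factors. By (S3), $\beta(r)\le k^2(2\eta)^b$.

Now suppose that $r=1$. There are two kinds of orbits.

- Time $1$ lies in an interval of the orbit. The crossing kernel then has two factors. Conditionally on all messages, replacing these crossing kernels by the uniform kernel costs at most $k^2\eta$ in total variation.
- Time $1$ is a gap point of the orbit. The crossing kernel is then $K_{u_I}$ for some $I=[a,0]$. Distinct orbits of this kind have distinct values of $a$, and hence distinct frames, all of which contain time $1$. Their messages are thus independent and uniform, and are independent of the past and future messages.

After the replacement for orbits of the first kind, the conditional law of $(x^{\rm p},x^{\rm f})$ involves only the past messages, the future messages, and the crossing messages of the second kind. Averaging over the last group makes the remaining crossing kernels uniform, by (S2). Hence $\beta(1)\le k^2\eta$.

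Choose $d$ so large that $(2\eta)^{1/(2k+2)}\le\theta/k^2$. Since $\beta$ is nonincreasing and $\max\{1,\lfloor x\rfloor\}\ge x/2$, for all $r\ge1$ we obtain
$$\beta(r)\le k^2(2\eta)^{\max\{1,\lfloor r/(k+1)\rfloor\}}\le k^2(2\eta)^{r/(2k+2)}\le\theta^r .\qquad∎$$

### Proof of Lemma 8

*Step 1: One sequence for all $\Gamma$ and $k$.* Enumerate the countably many pairs $(\Gamma,k)$. Apply Lemma 7 independently to each, with parameter $\theta2^{-c}$ for the $c$-th pair. Total variation is subadditive over independent products, so the product sequence satisfies $\beta(r)\le\sum_{c\ge1}(\theta2^{-c})^r\le\theta^r$. It takes values in a compact metrizable abelian group.

For $a\ge1$, put $p_a=2^{-a}$ and $\Lambda_a=4^a$. Let $\Xi^a$ be such a product sequence with $\theta=\theta_a:=(\varepsilon2^{-a})^{\Lambda_a}$. Take these sequences independent of each other and of the tags $\xi$.

*Step 2: Stretching time.* At scale $a$, place a boundary between $t$ and $t+1$ whenever $\xi_t<p_a$. The boundaries split $\mathbb Z$ into finite *cells*. Assign the symbols of $\Xi^a$ to the cells in order, giving $\lceil L/\Lambda_a\rceil$ consecutive symbols to a cell of length $L$. Anchor the assignment so that $\Xi^a_0$ is the last symbol of the cell containing time $0$.

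Split the first symbol of each cell into shares, one for each time in the cell, that are Haar-uniform subject to summing to that symbol. Do this independently across cells and scales. Let $X_t$ consist of $(\xi_{t-1},\xi_t)$ and the shares at time $t$ from all scales. Since $\Xi^a$ is stationary and independent of $\xi$, the conditional law of the shares given $\xi$ does not depend on the anchoring. Hence $X$ is stationary.

*Step 3: Mixing.* Delete the times $1,\dots,r$, where $r\ge1$, and condition on $\xi$. At scale $a$, the cells that meet the deleted set hold at least $r/\Lambda_a$ consecutive symbols. The remaining shares of these cells are independent and uniform, whatever the symbols are. The past and future shares at this scale are therefore within $\theta_a^{r/\Lambda_a}=(\varepsilon2^{-a})^r$ of the product of their conditional marginals. Summing over scales gives at most $\varepsilon^r$.

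By stationarity of $\Xi^a$, the conditional law of $(X_t)_{t\le0}$ depends only on $(\xi_t)_{t\le0}$, and that of $(X_t)_{t>r}$ depends only on $(\xi_t)_{t\ge r}$. These two sets of tags are independent. Averaging the product of the conditional marginals over $\xi$ thus gives the product of the unconditional marginals, and so $\beta(r)\le\varepsilon^r$.

*Step 4: Decoding.* Write $g=g_n$. For large $n$, choose the scale at which $p=p_a$ satisfies $\tfrac12(ng)^{-1/2}<p\le(ng)^{-1/2}$. Then
$$np\to\infty,\qquad gp\to0,\qquad1/p\ge\sqrt n .$$
Number the cells contained in $[n]$ as $1,\dots,\kappa$. Let $B_n$ be the event that $\kappa\ge4$ and that none of these cells is longer than $\Lambda_a=p^{-2}$. A longer cell occurs with probability at most $n(1-p)^{\Lambda_a}\le ne^{-\sqrt n}$, and $np\to\infty$, so $\mathbb P[B_n]\to1$. On $B_n$, cell $i$ carries the symbol $\Xi^a_i$.

Let $\mathcal R_n$ be empty off $B_n$. On $B_n$, let it consist of those $j$ for which $[j,j+g-1]$ lies in a single cell $i(j)$ with $2\le i(j)\le\kappa-1$ and $2i(j)\ne\kappa+1$.

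The tags of a string of consecutive observations show which cells it contains in full, and summing shares recovers the symbols of those cells. Given two strings, $D_n$ recovers the two resulting strings of symbols and lets $k$ be their total length plus one. It then applies the function $\Phi$ of Lemma 7 to their $(\Gamma,k)$ coordinates. It returns a fixed label if this is undefined.

On $B_n$, let $S_n$ and $T_i$ be the variables of Lemma 7 for the coordinate $(\Gamma,\kappa)$, and put $T_{n,j}=T_{i(j)}$. Off $B_n$, let $S_n$ be a fixed label. For $j\in\mathcal R_n$ and $1\le\ell\le g$, the full cells of $X_{1:j-1}$ are exactly $1,\dots,i(j)-1$, and those of $X_{j+\ell:n}$ are exactly $i(j)+1,\dots,\kappa$. Part (b) now follows from Lemma 7.

*Step 5: Parts (a) and (c).* Let $\delta n\le j\le(1-\delta)n$. The interval $[j,j+g-1]$ lies in one cell with probability at least $1-gp$. Define
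$$M_-=\#\{0\le t\le j-1:\xi_t<p\},\qquad M_+=\#\{j+g-1\le t\le n:\xi_t<p\}.$$
If the interval lies in one cell and $M_\pm\ge1$, then $i(j)=M_-$ and $\kappa=M_-+M_+-1$. The remaining conditions for $j\in\mathcal R_n$ are then $B_n$, $M_\pm\ge2$ and $M_-\ne M_+$. The variables $M_\pm$ are independent binomials whose variances tend to infinity uniformly in $j$, so their largest point masses tend to zero. This proves (a).

The event $B_n$ is determined by the tags of $X_{1:n}$. On this event, $S_n$ is recovered by applying $\Phi$ at the cut $i=2$, so $S_n$ is a function of $X_{1:n}$. Given $\xi$, on $B_n$, we have $S_n\sim\pi$, and given also $S_n$ the $T_i$ are independent with law $\Gamma(\cdot\mid S_n)$.

Put $w_i=n^{-1}\#\{j\in\mathcal R_n:i(j)=i\}$. The frequency in (c) equals $\sum_iw_i\mathbf 1\{T_i=v\}$. Given $\xi$ and $S_n$, it has mean $\Gamma(v\mid S_n)\,|\mathcal R_n|/n$ and variance at most $\sum_iw_i^2$. By (a), $|\mathcal R_n|/n\to1$ in probability. Two times $j$ and $j'$ share a cell with probability $(1-p)^{|j-j'|}$, so
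$$\mathbb E\sum_iw_i^2\le\frac{2}{np}\to0 .$$
Chebyshev's inequality proves (c). ∎

### Proof of Lemma 9

Let $A\subset[m]$ have $a$ elements. For each $i\in A$, at least $a-1-2\tau$ other elements of $A$ lie in $N_i$. The relation $j\in N_i$ is symmetric, and each related pair satisfies $R_{ji}\ge R_{ij}$ or $R_{ij}\ge R_{ji}$. Hence
$$\sum_{i\in A}Q_i\ge\frac1m\Big(a(\tau+1)+\frac{a(a-1-2\tau)}2\Big)=\frac{a(a+1)}{2m}.$$

Taking $A=\{i:Q_i\le\alpha\}$ gives $a\le2\alpha m$. Taking $A=\{i:Q_i<2\alpha\}$ gives
$$\sum_i(2\alpha-Q_i)_+\le2\alpha a-\frac{a^2}{2m}\le2\alpha^2m .$$

Finally, $R_{ji}\ge L_j$ for $j\in N_i$, and exactly $2\tau+1$ positions lie outside $N_i$. Therefore $mQ_i^{\rm mm}\ge\#\{j\in[m]:L_j\ge L_i\}$. If $A=\{i:Q_i^{\rm mm}\le\alpha\}$ is nonempty, applying this inequality to an element of $A$ with the smallest $L_i$ gives $|A|\le\alpha m$. ∎
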